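\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\FM}{\mathbb F}
\newcommand{\gG}{\mathfrak g}
\newcommand{\Ht}{\tilde H}
\newcommand{\jh}{\hat\jmath}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Quasi-isolated subgroups of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a subgroup of a connected reductive group $G$ \emph{quasi-isolated} if its centralizer lies in no proper parabolic subgroup. The cyclic ones were classified by Bonnaf\'e. We classify all quasi-isolated subgroups of the adjoint classical groups and of the spin groups. We also determine the largest order of a quasi-isolated subgroup of every adjoint simple group, in every characteristic. It follows that $|C_G(H)/Z(G)|\le 2^{9r/4}$ whenever $H$ lies in no proper parabolic subgroup, $r$ being the semisimple rank. The constant $2^{9/4}$ is optimal and replaces Liebeck's constant $197$.
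\end{abstract}

\maketitle

\section{Preliminaries and notation}

\subsection{Notation}
Throughout, $G$ is a connected reductive group over an algebraically closed field $\FM$ of characteristic $p\ge0$, and $\gG$ is its Lie algebra. We write $n_2$ for the largest power of $2$ dividing an integer $n$, and $n_{p'}$ for its largest divisor invertible in $\FM$. A $p'$-group is a finite group whose order is invertible in $\FM$. By the character $\chi_V$ of a module $V$ for such a group we mean its Brauer character. It is an ordinary character, and it determines $V$. The largest normal $\ell$-subgroup of a finite group $F$ is $O_\ell(F)$. Standard facts on finite groups and coprime actions can be found in \cite{Go}.

\subsection{Quasi-isolated subgroups}
A subgroup of $G$ is \emph{irreducible} if it lies in no proper parabolic subgroup. We say that a subgroup $F$ is \emph{quasi-isolated} if $C_G(F)$ is irreducible. Equivalently, $F$ centralizes some irreducible subgroup.

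A semisimple element is quasi-isolated in the sense of Bonnaf\'e exactly when it generates a quasi-isolated subgroup (Proposition \ref{basic}). He classified these elements by means of the affine Dynkin diagram \cite[Theorem 4.6]{Bo}, and Digne and Michel \cite{DM} extended this to elements of disconnected groups.

Less is known about subgroups. Liebeck and Thomas \cite{LT} determined those for which the \emph{connected} centralizer is irreducible, the analogues of isolated elements. Gu\'erin \cite{Gu} classified the quasi-isolated subgroups of $PGL_n(\mathbb C)$, and Gaetz \cite{Ga} has partial results on the related dual pairs in projective classical groups. For a general semisimple group of rank $r$, Liebeck \cite{Li} proved that a quasi-isolated subgroup has order less than $c^r|Z(G)|$, with $c\le197$, and with $c=16$ for classical groups.

We extend Bonnaf\'e's classification from elements to arbitrary subgroups in the classical types (Proposition \ref{typeA}, Theorem \ref{classif} and Proposition \ref{spin}). In all types we find the exact maximal order (Theorem \ref{main} and Table I), and hence the optimal value of $c$ (Corollary \ref{constant}). In exceptional types we do not obtain a list of the subgroups.

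The diagonal subgroup of $SO_{2r+1}$ suggests that $c=4$. The next example shows that this is too small.

\begin{exam}
Let $p\ne2$ and let $V$ have an orthonormal basis indexed by $X=(\mathbb Z/2)^3$. The characters of $X$, seen as diagonal matrices, form an irreducible subgroup of $SO(V)$. Modulo $\pm1$, it commutes with the even sign changes and with the translations by $X$. These generate a quasi-isolated subgroup of $PSO_8$ of order $2^9>4^4$.
\end{exam}

\subsection{Elementary properties}
We use two known results. By Borel and Tits \cite[\S3]{BT}, the normalizer of a non-trivial closed unipotent subgroup of a Borel subgroup lies in a proper parabolic subgroup. By \cite[Lemma 2.6 and Corollary 3.17]{BMR}, if $F$ is linearly reductive, then $F$ and $C_G(F)$ are $G$-completely reducible. This means that any parabolic subgroup containing one of them has a Levi subgroup containing it.

\begin{prop}\label{basic}
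\begin{itemize}
\item[(a)] If an irreducible subgroup of $G$ lies in a connected reductive subgroup $M$, then its image in each simple quotient of $M$ is irreducible.
\item[(b)] A linearly reductive subgroup $F$ is quasi-isolated if and only if $C_G(F)$ lies in no proper Levi subgroup.
\item[(c)] Let $G$ be semisimple and let $F$ be a $p'$-subgroup. If $C_G(F)$ is finite, then $F$ is irreducible. If $C_G(C_G(F))$ is finite, then $F$ is quasi-isolated. The latter holds if $F$ is abelian and $C_G^\circ(F)$ is semisimple.
\item[(d)] If $G$ is semisimple, every quasi-isolated subgroup is a $p'$-group consisting of quasi-isolated elements.
\end{itemize}
\end{prop}

\begin{proof}
A proper parabolic subgroup of $M$ is defined by a cocharacter which is not central in $M$. The same cocharacter defines a proper parabolic subgroup of $G$. This gives (a). Statements (b) and (c) follow from complete reducibility, since a proper Levi subgroup centralizes a non-central torus, and since $C_G(C_G(F))$ is the centre of $C_G(F)$ when $F$ is abelian.

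Let $H$ be irreducible. By Borel--Tits, $C_G(H)$ has no non-trivial unipotent element. So its elements are semisimple and quasi-isolated, and have bounded order by \cite[Theorem 4.6]{Bo}. Its neutral component is then a torus of finite exponent, hence trivial. This gives (d).
\end{proof}

\section{Classification in classical groups}

If $p=2$, an adjoint group of type $B$, $C$ or $D$ has no quasi-isolated element other than $1$ \cite[\S4.C]{Bo}, so there is nothing to classify. In the other cases we use the commutator morphism of an isogeny, as in \cite[\S2.B]{Bo} and \cite{Gu}.

\subsection{Type $A$}
Over $\mathbb C$, the following is due to Gu\'erin \cite{Gu}. We need it in all characteristics.

\begin{prop}\label{typeA}
Let $G=PGL(V)$ and $n=\dim V$.
\begin{itemize}
\item[(a)] Let $F$ be a $p'$-subgroup, with inverse image $\Gamma$ in $SL(V)$. Then $F$ is quasi-isolated if and only if $F$ is abelian and $\chi_V$ vanishes on the non-scalar elements of $\Gamma$.
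\item[(b)] If $H$ is irreducible, then $|C_G(H)|$ divides $n^2$. In case of equality, $H$ embeds in $\Hom(C_G(H),\FM^\times)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $F$ centralize the irreducible group $H$. By Schur's lemma, taking commutators of lifts embeds $F$ in $\Hom(H,\FM^\times)$. So $F$ is abelian. Each non-scalar $g\in\Gamma$ is conjugate to $\zeta g$ with $\zeta\ne1$, so $\chi_V(g)=0$. The character of $F$ on $\End V$ is thus zero outside $1$, and $|F|$ divides $n^2$. Lifts of the elements of $F$ are eigenvectors of $H$ in $\End V$ for distinct characters. If $|F|=n^2$ they form a basis, and (b) follows.

Conversely, assume the conditions of (a). Then $V\otimes\eta\simeq V$ for each character $\eta$ of $F$, so some $h_\eta\in GL(V)$ satisfies $h_\eta gh_\eta^{-1}=\eta(g)g$ for all $g\in\Gamma$. Let $K$ be generated by the $h_\eta$ and $K_0=C_{GL(V)}(\Gamma)$. The module $V$ is semisimple for $K_0$, hence for $K$, since the index is prime to $p$. The commutant of $K_0$ is spanned by $\Gamma$. Averaging over $K/K_0$ shows that the commutant of $K$ consists of scalars. So $K$ is irreducible.
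\end{proof}

\subsection{Irreducible subgroups of orthogonal and symplectic groups}\label{data}

\begin{quotation}
\noindent\textbf{Hypothesis.} \emph{In the rest of this section, $p\ne2$, and $V$ is a space of dimension $N$ with a non-degenerate form, which is alternating or (with $N\ge5$) symmetric. Its isometry group is $I$. Except in \S\ref{spinsection}, $G$ is the adjoint group of $I^\circ$.}
\end{quotation}

Let $H$ be a subgroup of $G$, with inverse image $\Ht$ in $I^\circ$. It is irreducible if and only if $\Ht$ stabilizes no non-zero totally isotropic subspace. Equivalently,
\[V=V_1\perp\dots\perp V_k,\]
where the $V_i$ are non-degenerate, irreducible and pairwise non-isomorphic $\Ht$-modules. Assume this. Let $D=I^\circ\cap\{\pm1\}^k$ be the centralizer of $\Ht$ in $I^\circ$, and let
\[Y=\{\eta\in\Hom(\Ht,\{\pm1\})\mid V\otimes\eta\simeq V\}.\]
The group $Y$ permutes the classes of the $V_i$. Let $j$ be the number of $V_i$ of dimension $1$. If $j\geq1$, let $\jh$ be the least power of $2$ with $\jh\ge j$. In the orthogonal case, define a morphism $\delta:D\to\Hom(\Ht,\{\pm1\})$ by letting $\delta(s)(h)$ be the determinant of $h$ on $\Ker(s+1)$.

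\begin{lem}\label{count}
Let $\Gamma\subset I^\circ$ be the inverse image of a subgroup of $C_G(H)$.
\begin{itemize}
\item[(a)] The group $\Gamma/(\Gamma\cap D)$ embeds in $Y$, and each $g\in\Gamma\setminus D$ is conjugate to $-g$.
\item[(b)] If $O$ is a $Y$-orbit of constituents of dimension $d$, then $|Y|\le|O|d_2^2$. If $|Y|=|O|d^2$, then $\Ht$ acts on these constituents through a finite $2$-group. For some orbit, $|Y|\le N_2d_2$.
\item[(c)] If $j\ge1$, then $k\le(N+j)/2$, the order of $Y$ divides $j$, and $|\Ker\delta|\le2^{k-1}/\jh$.
\item[(d)] In the orthogonal case, lifts of $s\in D$ and $h\in\Ht$ to $Spin(V)$ have commutator $\delta(s)(h)\in\{\pm1\}=\Ker(Spin(V)\to SO(V))$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Send $g$ to the character $h\mapsto[g,h]$.

(b) The stabilizer of $V_i$ in $Y$ is a $2$-group which embeds in the centralizer of $\Ht$ in $PGL(V_i)$. The first two claims follow from Proposition \ref{typeA}(b). Each $|O|$ is a power of $2$ and $N=\sum_O|O|d$, so some orbit has $|O|d_2\le N_2$.

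(c) The group $Y$ acts freely on the constituents $\psi_1,\dots,\psi_j$ of dimension $1$. We have $|D|=2^{k-1}$, and $\delta(D)$ contains the $j$ distinct characters $\psi_1\psi_i$.

(d) A lift of $s$ is the Clifford product of an orthonormal basis of $\Ker(s+1)$. Conjugation by a lift of $h$ multiplies it by the determinant of $h$ on this space.
\end{proof}

\subsection{The classification}
Let $F$ be a $p'$-subgroup of $G$, with inverse image $\Gamma$ in $I^\circ$. If $N$ is even, set
\[E=\langle-1,\ g^2\ (g\in\Gamma),\ g\ (g\in\Gamma,\ \chi_V(g)\ne0)\rangle,\qquad X=\Gamma/E.\]

Type $D$ requires two more invariants. Assume that $E$ has exponent $2$, so that $\Gamma$ is a $2$-group of exponent dividing $4$. Write $V$ as an orthogonal sum of minimal non-degenerate submodules, called \emph{blocks}. A block is irreducible or is the sum of an irreducible module and its dual, so its dimension is a power of $2$. Let $u$ be the number of blocks of dimension $1$; it is even. For each block $W$ of dimension $2$, choose $r_W\in\Gamma$ acting on $W$ as a rotation of order $4$. Set
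\[x_0=\prod_W r_WE\in X,\]
where $W$ runs over the blocks of dimension $2$ whose character vanishes outside $E$. The proof below shows that $x_0$ does not depend on the choices.

\begin{theo}\label{classif}
The subgroup $F$ is quasi-isolated if and only if the following holds.
\begin{itemize}
\item[(B)] For $G=SO_{2n+1}$: $F$ is an elementary abelian $2$-group.
\item[(C)] For $G=PSp_{2n}$: $E$ is an elementary abelian $2$-group.
\item[(D)] For $G=PSO_{2n}$: $E$ is an elementary abelian $2$-group, and we are in neither of the following cases:
\begin{itemize}
\item[(1)] $u=0$ and the coset $x_0$ contains an element of order $4$;
\item[(2)] $u=2$ and $x_0=1$.
\end{itemize}
\end{itemize}
\end{theo}

\begin{proof}
If $F$ is quasi-isolated, Lemma \ref{count}(a) shows that $\Gamma\subset D$ when $N$ is odd, and that $E\subset D$ when $N$ is even. An elementary abelian $2$-subgroup of $SO_{2n+1}$ is diagonal in some orthonormal basis, and the group of all such diagonal elements is irreducible. This proves (B). From now on $N$ is even and $E$ has exponent $2$.

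Let $K=\{h\in I\mid[h,\Gamma]\subset\{\pm1\}\}$ and $K_0=C_I(\Gamma)$, so that $K\cap I^\circ$ is the inverse image of $C_G(F)$. Each $h\in K$ defines a character $\eta_h:g\mapsto[h,g]$, which is trivial on the generators of $E$. Conversely, if $\eta\in\hat X=\Hom(X,\{\pm1\})$, then $V\otimes\eta$ and $V$ have the same character. They are therefore isomorphic, and hence isometric. Thus $K/K_0\simeq\hat X$. We first prove:

\begin{quotation}
\noindent$(*)$ \emph{Let $K_0\subset K'\subset K$, and let $\Gamma'$ be the intersection of the kernels of the $\eta_h$, $h\in K'$. Then $K'$ stabilizes no non-zero totally isotropic subspace if and only if $\Gamma'$ has exponent $2$.}
\end{quotation}

The group $K_0$ is a product of orthogonal, symplectic and general linear groups acting on the multiplicity spaces of $\Gamma$. These spaces are irreducible and pairwise non-isomorphic. So $V$ is semisimple for $K_0$, with commutant spanned by $\Gamma$. By averaging, $V$ is semisimple for $K'$, with commutant spanned by $\Gamma'$. If $K'$ stabilizes no non-zero totally isotropic subspace, its commutant is spanned by orthogonal projections, so consists of self-adjoint maps. Conversely, a commutant consisting of self-adjoint maps is commutative, and its idempotents split $V$ into non-degenerate, non-isomorphic constituents. Since the adjoint of $g$ is $g^{-1}$, this proves $(*)$.

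For $K'=K$ we have $\Gamma'=E$. This proves (C).

Now let $I$ be orthogonal, and let $U$ be the sum of the blocks of dimension $1$. It is stable under $K$. We claim that
\[\det(h|_{U^\perp})=\eta_h(x_0)\qquad(h\in K).\tag{$**$}\]
If $h\in K_0$, its generalized $(-1)$-eigenspace in $U^\perp$ is a non-degenerate submodule, so has even dimension. Hence both sides are $1$. For $\eta\ne1$ we may therefore choose any convenient $h$ with $\eta_h=\eta$.

The blocks $W\subset U^\perp$ with $W\otimes\eta\not\simeq W$ can be arranged in pairs. We let $h$ exchange the two members of a pair by mutually inverse isometries, which contributes $(-1)^{\dim W}=1$. We let $h$ stabilize each remaining block $W$. Its generalized eigenspaces for $1$ and $-1$ in $W$ are exchanged by any $g$ with $\eta(g)=-1$. Their sum is a non-degenerate submodule, so it is $0$ or $W$. Hence $\det(h|_W)=1$ if $\dim W\ge4$. If $\dim W=2$, then $h$ conjugates the rotation $r_W$ to $\det(h|_W)r_W$, so $\det(h|_W)=\eta(r_W)$. Finally, the $\hat X$-twists of such a block all occur with the same multiplicity and contribute the same sign. Their number is a power of $2$, so their contributions cancel unless $W$ is fixed by $\hat X$, that is, unless its character vanishes outside $E$. This proves $(**)$.

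Let $K^+=K\cap SO(V)$. If $u=0$, then $K^+\supset K_0$ by $(**)$, and the corresponding group $\Gamma'$ is $E\cup x_0$. By $(*)$, $K^+$ is irreducible unless (1) holds.

If $u\ge2$, then $K^+$ contains the map equal to $-1$ on $U$ and to $1$ on $U^\perp$, so we may treat these two spaces separately. The group $K_0$ contains the reflections in the blocks of dimension $1$. So $K^+$ and $K$ have the same image in $O(U^\perp)$, and there is no non-zero totally isotropic $K^+$-submodule there. On $U$, the group $K^+$ contains all even sign changes, so there is none in $U$ if $u\ge4$. If $u=2$, the two isotropic lines of $U$ are stable exactly when $K^+$ acts on $U$ with determinant $1$. By $(**)$, this means that $x_0=1$.
\end{proof}

\begin{rema}
A subgroup of $I$ of order prime to $p$ is determined up to conjugacy by its character. So the theorem parametrizes the quasi-isolated subgroups, up to conjugacy under $I$, by finite $2$-groups equipped with a faithful orthogonal or symplectic character satisfying the stated conditions. The case where $F$ is cyclic is the classification of \cite[\S\S4.E, 5.B]{Bo}.
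\end{rema}

For commuting families, the answer can be read off from Bonnaf\'e's list of elements.

\begin{coro}\label{abelian}
A finite abelian subgroup of an adjoint simple classical group is quasi-isolated if and only if all its elements are semisimple and quasi-isolated.
\end{coro}

\begin{proof}
Necessity is Proposition \ref{basic}(d), and sufficiency is clear in types $A$ and $B$. In types $C$ and $D$, apply Theorem \ref{classif} to the cyclic subgroups. Each $g\in\Gamma$ satisfies $g^4=1$, and $g^2=1$ if $\chi_V(g)\ne0$. Since commutators in $\Gamma$ are $\pm1$, the generators of $E$ are central. So $E$ has exponent $2$. It remains to exclude (1) and (2).

If $u=2$, then $|X|=2$, because $\hat X$ acts freely on the characters occurring in $U$ and $U\ne V$. So $\Gamma$ is abelian. It has determinant $1$ on $U^\perp$ and non-trivial determinant on $U$, which is impossible.

Suppose that $u=0$ and $x_0\ne1$. Then $\hat X$ fixes a block of dimension $2$. So either $|X|=2$, or $|X|=4$ and $\Gamma$ is not abelian. In the first case, any $g\notin E$ has $g^2=-1$, and $x_0=g^nE$. Thus $n$ is odd, and (1) applied to $\langle g\rangle$ shows that $g$ is not quasi-isolated. In the second case, $\Gamma$ acts on each block either as a dihedral group in dimension $2$, with determinant $g\mapsto[g,r_W]$, or as a quaternion group in dimension $4$, with determinant $1$. So $\det g=[g,x_0]$, which forces $x_0=1$.
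\end{proof}

Commutativity is needed here: consider the regular representation of $\mathfrak S_3$ in $PGL_6(\mathbb C)$.

\subsection{Spin groups}\label{spinsection}
Fix an orthonormal basis of $V$, and identify the diagonal elements of $SO(V)$ with the words of even weight in $(\mathbb Z/2)^N$. Let $\mathbf 1=(1,\dots,1)$.

\begin{prop}\label{spin}
Up to conjugacy, the quasi-isolated subgroups of $Spin(V)$ containing $\Ker(Spin(V)\to SO(V))$ are the inverse images of the even binary codes $C$ such that $C+\langle\mathbf 1\rangle$ has no word of weight $2$.
\end{prop}

\begin{proof}
Centralizers of semisimple elements of $Spin(V)$ are connected. So the image of a quasi-isolated element has square $1$ and has no eigenspace of dimension $2$. This gives necessity. Conversely, lifts of two even words commute if the words are orthogonal. Let $C'$ be the group of even words orthogonal to $C$. Then $C'^\perp=C+\langle\mathbf 1\rangle$ has no word of weight $2$, so the coordinates are distinct characters of $C'$. Hence $C'$ is irreducible.
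\end{proof}

\section{Orders in classical groups}

If $G$ is adjoint and simple, let $M(G)$ be the largest order of a quasi-isolated subgroup.

\begin{prop}\label{classical}
If $G$ is classical, then $M(G)$ is as given in Table I.
\end{prop}

\begin{proof}
For $PGL_n$, Proposition \ref{typeA} gives the upper bound $m^2$, where $m=n_{p'}$. It also shows that the bound is attained by a multiple of the irreducible projective representation of $(\mathbb Z/m)^2$ of degree $m$. In the other types we may assume that $p\ne2$. Type $B$ follows from Theorem \ref{classif}.

Let $N=2n$, and let $F$ centralize the irreducible group $H$. By Lemma \ref{count}, $|F|\le|D||Y|/2$, and $|Y|\le N_2d$ for the dimension $d$ of some constituent. If all constituents have even dimension, then $k\le n-d/2+1$. Since $d\le2^{d/2}$ for even $d$, we get
\[|F|\le2^{n-d/2}N_2d\le2^nN_2.\]
This is the bound in type $C$. If some constituent has odd dimension, then $|D|=2^{k-1}$ and $k\le N-d+1$, so
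\[|F|\le2^{N-d-1}N_2d\le2^{N-2}N_2.\]
This gives the bound in type $D$ for even $n$.

Now consider type $D$ with $n$ odd, where we must show that $|F|\le2^{N-2}$. Some orbit has $|O|d_2\le2$, so $|Y|\le4$. If all constituents have even dimension, then $|F|\le2^{n+1}\le2^{N-2}$. Otherwise $|F|\le2^{k-2}|Y|$, which suffices if $k\le N-2$. If $k=N$, then $|Y|\le2$. Here $Y=\{1,\eta\}$ with $\eta\neq1$ would give $\det V=\eta^n\ne1$, so $Y=1$. If $k=N-1$ and $|Y|=4$, the product of the characters in each orbit of one-dimensional constituents is trivial. The remaining constituent, of dimension $2$, would then have determinant $1$ and be reducible. So $|Y|\le2$, as required.

It remains to give examples; they are quasi-isolated by Theorem \ref{classif}. In type $D$, let $\Gamma$ be the group of even sign changes. If $n$ is even, extend it by an elementary abelian group of order $N_2$ permuting the basis freely. In type $C$, write $V=\FM^2\otimes\FM^n$. Let $\Gamma$ be generated by the quaternion group on $\FM^2$, by all sign changes on $\FM^n$, and by an elementary abelian group of order $n_2$ permuting the basis of $\FM^n$ freely.
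\end{proof}

\section{Exceptional groups}

\begin{quotation}
\noindent\textbf{Hypothesis.} \emph{In this section, $G$ is adjoint and simple of exceptional type, $H$ is an irreducible subgroup, and $F$ is a subgroup of $C_G(H)$. We fix a Sylow $2$-subgroup $P$ and a Sylow $3$-subgroup $Q$ of $F$.}
\end{quotation}

\subsection{Character sums}
The non-trivial elements of $F$ lie in the classes of Table II, which come from \cite[Theorem 5.1 and Table III]{Bo}. The table gives the character $\chi$ of $\gG$, and the character $\phi$ of the Weyl module of dimension $7$, $26$, $27$ or $56$ in type $G_2$, $F_4$, $E_6$ or $E_7$. In the last two types, $\phi$ lives on the simply connected cover, and $|\phi|^2$ is a character of $G$.

The values of $\chi$ follow from the dimensions of the centralizers of the powers of each element. Those of $\phi$ follow from the usual branching rules. In types $E_6$ and $E_7$, $\phi$ vanishes on the classes with disconnected centralizer, because a lift is then conjugate to a non-trivial scalar multiple of itself.

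If $y\in F$ normalizes a subgroup $A$ of $F$, then
\[\frac1{|A|}\sum_{g\in A}\chi(gy)\ \text{ is the trace of $y$ on $\gG^A$,}\tag{$\Sigma$}\]
and likewise for any other module. In particular, $|A|$ divides the sum over $A$ of any integer-valued virtual character. We apply this to polynomials in $\chi$ and $\phi$, an idea which goes back to Blichfeldt \cite{Bl}. We write $n_C(A)$ for the number of elements of $A$ in the class $C$. If $A$ is an $\ell$-group and $\ell\nmid n_C(A)$, then $C$ meets the centre of $A$.

The bounds on $P$ and $Q$ will improve when $H$ is not a $2$-group or a $3$-group. The next lemma tells us when this happens.

\begin{lem}\label{notl}
Let $(G,\ell)$ be $(E_6,3)$, $(E_8,2)$ or $(E_8,3)$. If $F$ is not an $\ell$-group, then $H$ is not a finite $\ell$-group.
\end{lem}

\begin{proof}
Let $y\in F$ have prime order different from $\ell$. Its centralizer is connected and contains $H$. Unless $y$ is in class $2B$ of $E_8$, this centralizer has a quotient $PGL_m$ with $m>1$ prime to $\ell$, and no finite $\ell$-group is irreducible in $PGL_m$. In the remaining case $\ell=3$ and the quotient is $PSO_{16}$. A finite $3$-group is not irreducible there, as it has no non-trivial self-dual irreducible module.
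\end{proof}

\subsection{The group $P$}

\begin{prop}\label{two}
\begin{itemize}
\item[(a)] In type $E_6$, $|P|\le8$.
\item[(b)] In type $F_4$, $|P|\le32$.
\item[(c)] In type $E_7$, $|P|\le2^{11}$, and $|P|\le2^9$ if $3$ divides $|F|$.
\item[(d)] In type $E_8$, $|P|\le2^{15}$, and $|P|\le2^{11}$ if $H$ is not a finite $2$-group.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $p\ne2$.

(a) The group $P$ lifts isomorphically to the simply connected cover, where $\phi=3$ on its non-trivial elements. Summing $\phi-3$ shows that $|P|$ divides $24$.

In the other cases we find a central involution $z$ of $P$ whose centralizer has an orthogonal quotient. We then apply \S\ref{data} to the image of $H$ in this quotient, with $\Gamma\subset SO(V)$ the inverse image of the image of $P$.

\smallskip
(b) The sum of $\phi^2-4$ over $P$ is $32(21+n_{2B}(P))$. If $|P|\ge64$, there is thus a central element $z$ in class $2B$, and $C_G(z)=Spin_9$. By Lemma \ref{count}(a) and (d), $\Gamma=P/\langle z\rangle$ lies in $\Ker\delta$. If $j=0$, then $k\le4$ and $|\Gamma|\le16$. If $j\ge1$, then $|\Gamma|\le2^{k-1}/\jh$ with $k\le(9+j)/2$, which is at most $16$ for each $j\le9$. So $|P|\le32$.

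\smallskip
(c) The sum of $|\phi|^2$ over $P$ is $64(49+n_{2A}(P))$. We may assume that $|P|\ge128$, so there is a central element $z$ in class $2A$. Its centralizer is a quotient of $Spin_{12}\times SL_2$, in which $(-1,1)$ and $(1,-1)$ both map to $z$, and $C_G(z)/\langle z\rangle=PSO_{12}\times PGL_2$. An element of $P\setminus\langle z\rangle$ with trivial image in $PSO_{12}$ would have trace at least $66-1$ on $\gG^z$. This contradicts $(\Sigma)$, since $\chi\le25$ outside $1$. So $|P|=|\Gamma|$.

Let $s\in\Gamma\cap D$ come from $(\hat s,b)\in P$, and let $(\hat h,c)\in H$. These elements commute, so Lemma \ref{count}(d) gives $\delta(s)(h)=[b,c]$. Thus $\delta(s)$ depends only on the image of $b$ in $PGL_2$. By Proposition \ref{typeA}, this image lies in a group of order at most $4$. So $|\Gamma\cap D|\le4|\Ker\delta|$.

If $j=0$, then $k\le6$ and $|Y|\le4d_2$ for some orbit with $d_2\le4$. If moreover $k=6$, then $d=2$. In both cases $|P|\le2^k|Y|\le2^9$. If $j\ge1$, then
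\[|P|\le2^{k+1}j_2/\jh,\qquad k\le6+j/2.\]
The right-hand side is at most $2^9$ for $j\le5$, and at most $2^{11}$ for $j\le9$. For $j=10$ and $j=12$ it is at most $2^9$ and $2^{11}$, and $j=11$ cannot occur.

It remains to show that $j\le5$ if $F$ contains an element $y$ of order $3$. Let $q$ be the dimension of the sum of the eigenspaces of $H$ in $\gG$ for the characters $\eta$ with $\eta^2=1$. As $\Lambda^2V\subset\gG$, we have $q\ge\binom j2$. On the other hand, $H$ lies in $C_G(y)$, of type $A_5A_2$, and
\[\gG=\mathfrak{sl}(W)\oplus\mathfrak{sl}(W')\oplus(\Lambda^2W\otimes W')\oplus(\Lambda^2W\otimes W')^*.\]
Here $W$ and $W'$ are irreducible for the inverse image of $H$, of dimensions $6$ and $3$. By Proposition \ref{typeA}(b), at most $4$ such characters $\eta$ satisfy $W\otimes\eta\simeq W$, and only $\eta=1$ satisfies $W'\otimes\eta\simeq W'$. So the first two summands contribute at most $3$ and $0$ to $q$. The modules $W'\otimes\eta$ are irreducible and pairwise non-isomorphic, so each of the last two summands contributes at most $15/3$. Hence $q\le13$ and $j\le5$.

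\smallskip
(d) The sum of $\chi(\chi+4)(\chi-24)$ over $P$ is $2^{10}(31\cdot63\cdot7-n_{2B}(P))$. We may assume that $|P|\ge2^{11}$, so there is a central element $z$ in class $2B$. Its centralizer is a half-spin group of type $D_8$, in which $-1\in Spin_{16}$ maps to $z$. So $|P|=|\Gamma|$ and $\Gamma\cap D\subset\Ker\delta$.

If $j\ge1$, then $|P|\le2^{k-1}j_2/\jh$ with $k\le8+j/2$. For $j=16$ this is $2^{15}$, and $H$ is then a finite $2$-group. For $j\le9$ we have $k\le12$. For $10\le j\le15$ we have $\jh=16$. In both ranges the bound is at most $2^{11}$.

If $j=0$, let $d$ be the least dimension of a constituent. Then $k\le16/d$ and $|Y|\le16d$. For $d\ge3$ this gives $|P|\le2^k|Y|<2^{11}$. For $d=2$, a constituent of dimension $2$ has non-trivial determinant, so $\delta\ne1$ and $|P|\le2^7|Y|\le2^{12}$. If $|Y|=32$, there is a single orbit of eight constituents, and $H$ is a finite $2$-group by Lemma \ref{count}(b). Otherwise $|P|\le2^{11}$.
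\end{proof}

\subsection{The group $Q$}
We use the following consequence of Proposition \ref{typeA}. If $L$ is irreducible in $PGL_3$, the non-trivial elements of its centralizer have trace $-1$ on the adjoint module. This centralizer has order at most $9$, and at most $3$ unless $L$ is a finite $3$-group.

\begin{prop}\label{three}
\begin{itemize}
\item[(a)] In types $F_4$ and $E_7$, $|Q|\le27$.
\item[(b)] In type $E_6$, $|Q|\le3^6$, and $|Q|\le3^4$ if $H$ is not a finite $3$-group.
\item[(c)] In type $E_8$, $|Q|\le3^6$, and $|Q|\le3^5$ if $H$ is not a finite $3$-group.
\end{itemize}
\end{prop}

\begin{proof}
(a) Sum $\phi+1$ in type $F_4$, and $\chi+2$ in type $E_7$. The results are $27$ and $135$.

(b) Summing $|\phi|^2$ gives the first bound. For the second, we may assume that $|Q|\ge27$. The sum of $\chi-6$ is $9(8-n_{3A}(Q))$, so $Q$ has a central element $x$ in class $3A$. We have $C_G^\circ(x)/\langle x\rangle=PGL_3^3$, and the component group of $C_G(x)$, of order $3$, permutes the three factors cyclically. Let $H'$ and $Q'$ be the intersections of $H$ and $Q$ with $C_G^\circ(x)$, and let $H_i$ and $Q_i$ be their projections to the factors.

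Each $H_i$ is irreducible. Otherwise $H'$ would normalize the unipotent radical of a proper parabolic subgroup of the $i$-th factor. The $H$-conjugates of this radical would generate a unipotent group normalized by $H$, contrary to Borel--Tits.

By $(\Sigma)$, an element of $Q'\setminus\langle x\rangle$ has trace at most $6$ on $\gG^x$. So it has at most one trivial component, and $Q'/\langle x\rangle$ embeds in the product of any two of the $Q_i$. Some $H_i$ is not a finite $3$-group, and then $|Q_i|\le3$. So $|Q'|\le81$. If $Q\ne Q'$, an element of $Q$ centralizes $H'$ and permutes the factors. The three $H_i$ are then isomorphic, so $|Q'|\le27$ and again $|Q|\le81$.

(c) The sum of $\chi+4$ is $9(28+n_{3B}(Q))$. We may assume that $|Q|\ge27$, so $Q$ has a central element $x$ in class $3B$. Then $C_G(x)/\langle x\rangle=E_6\times PGL_3$ with $E_6$ adjoint. Denote the projections of $H$ and $Q$ by $H_1,H_2$ and $Q_1,Q_2$.

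An element $g\in Q\setminus\langle x\rangle$ has trace at most $5$ on $\gG^x$. So its first component is non-trivial, and $|Q|=3|Q_1|$. If its second component is trivial, the first has trace at most $-3$ on the Lie algebra of $E_6$. The kernel $A$ of $Q/\langle x\rangle\to Q_2$ therefore satisfies $78-3(|A|-1)\ge0$. Thus $|A|\le27$ and $|Q|\le81|Q_2|\le3^6$. If $H$ is not a finite $3$-group, then the same holds for $H_1$ or $H_2$. So $|Q_1|\le81$ by (b), or $|Q_2|\le3$. Either way $|Q|\le3^5$.
\end{proof}

\begin{lem}\label{mixed}
In type $E_7$ (respectively $E_8$), a $2$-subgroup of $F$ which centralizes an element of order $3$ has order at most $4$ (respectively $8$). If $O_3(F)\ne1$, then $|P|\le32$ (respectively $128$).
\end{lem}

\begin{proof}
Let the $2$-group $A\ne1$ centralize $y$ of order $3$. For $g\in A\setminus\{1\}$, the element $gy$ is in class $6$. In type $E_7$, every such $g$ is in class $2C$, so $|A|$ divides $133-25$. In type $E_8$, $y$ is in class $3B$, and $(\Sigma)$ shows that $|A|$ divides $5-3(|A|-1)$, hence $8$.

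If $|O_3(F)|=3^a>1$, then $P$ has an orbit of size at most $(3^a-1)_2$ on $O_3(F)\setminus\{1\}$. This number is at most $8$ for $a\le3$, and at most $16$ for $a\le6$.
\end{proof}

\subsection{The group $F$}

\begin{prop}\label{upper}
The order of $F$ is at most the number given in Table I.
\end{prop}

\begin{proof}
In type $G_2$, we have $\phi\le-1$ outside $1$, and the sum of $\phi$ is non-negative. So $|F|\le8$, and $|F|\le3$ if $|F|$ is odd.

In the other types, if $F$ is a $2$-group or a $3$-group, we apply Propositions \ref{two} and \ref{three}. In type $E_6$, if $F$ has even order, Lemma \ref{notl} gives $|F|\le8\cdot81<3^6$. There remain the groups of order $2^a3^b$ with $a,b\ge1$ in types $F_4$, $E_7$ and $E_8$, and the groups of order divisible by $5$ in type $E_8$. The former are solvable. So if $O_3(F)=1$, then $O_2(F)$ contains its centralizer, and $Q$ acts faithfully on it.

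\smallskip
\emph{Type $F_4$.} There is no element of order $6$. Suppose first that $R=O_3(F)\ne1$. Every involution $t$ inverts $R$, and $C_F(R)=R$. So $t$ is central in $F/R$, and $F/R$ is a $2$-group. Moreover $P$ acts freely on $R\setminus\{1\}$, so it has a unique involution. If $|R|=3$, then $|F|=6$. Let $|R|\ge9$. All elements of $Rt$ are conjugate, so $\chi(t)$ is the trace of $t$ on $\gG^R$, which has dimension $54/|R|-2$. Hence $|R|=9$ and $t$ is in class $2A$. Then $P$ has no element of order $4$, and $|F|=18$.

Suppose now that $O_3(F)=1$, and let $R=O_2(F)$. As $Q$ acts freely on $R\setminus\{1\}$, it has order $3$, and $|R|\in\{4,16\}$. The group $F/R$ is cyclic of order $3$ or is $\mathfrak S_3$. We only need to exclude the case where $|R|=16$ and $F/R=\mathfrak S_3$.

Let $y$ generate $Q$. By $(\Sigma)$, it has trace $-1$ on the $R$-fixed points of the module of dimension $26$. This space thus has dimension at least $2$, which gives $2n_{2B}(R)+n_4(R)\le6$. Both numbers are multiples of $3$, and elements of order $4$ have their square in class $2B$. So $R$ is elementary abelian and $n_{2B}(R)\le3$. By the Frattini argument, $N_F(Q)=\langle y,s\rangle\simeq\mathfrak S_3$ for an involution $s$, and $R$ is the sum of two natural modules for this group. The four-group $C_R(s)$ consists of the squares $(vs)^2$ with $v\in R$. Its involutions are therefore all the elements of $R$ in class $2B$, so it is stable under $y$. But $s$ inverts $y$, so it cannot act trivially on a group on which $y$ acts non-trivially. Hence $|F|\le48$.

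\smallskip
\emph{Type $E_7$.} If $O_3(F)\ne1$, then $|F|\le32\cdot27$. If $|Q|=3$, then $|F|\le3\cdot2^9$. Both numbers are less than $2^{11}$. Otherwise, an elementary abelian group $A$ of order $9$ acts faithfully on $R=O_2(F)$. We show that this is impossible.

The group $R$ is generated by the $C_R(y)$ with $y\in A\setminus\{1\}$, each of order at most $4$. If $C_R(A)\ne1$, then $A$ acts trivially on each of them, which is absurd. So each non-trivial $C_R(y)$ is a four-group whose involutions are in class $2C$ and are permuted transitively by $A$. One of them, $R_1$, lies in the centre of $R$. By faithfulness there is a second one, $R_2$. The nine elements of $R_1\times R_2$ outside the two factors form one $A$-orbit, on which $\chi$ has a value $c\in\{5,-7,25\}$. The sum $133+6\cdot25+9c$ is then $328$, $220$ or $508$, and is not divisible by $16$.

\smallskip
\emph{Type $E_8$, with $|F|=2^a3^b$.} By Lemma \ref{notl}, $|P|\le2^{11}$ and $|Q|\le3^5$. If $O_3(F)\ne1$, then $|F|\le128\cdot243<2^{15}$. If $|Q|\le9$, then $|F|<2^{15}$ as well. So assume that $|Q|\ge27$ and $O_3(F)=1$. Let $R=O_2(F)$. For a $3$-group acting on $R$, and $y\ne1$ in it, $|C_R(y)|$ is the product of the $|C_W(y)|$ over the irreducible factors $W$ of an invariant series. This product is at most $8$.

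An elementary abelian group of order $27$ acting faithfully has two non-trivial factors. They have order $4$ and their kernels meet non-trivially, which is impossible. So $Q$, of exponent $3$, has no such subgroup, and it is extraspecial of order $27$. It has a faithful factor, of order $2^6$, in which each non-central element has $4$ fixed points. Any other non-trivial factor has at least $4$ fixed points under some non-central element. So there is at most one further factor, which is trivial, and $|R|\le2^7$.

The group $P/R$ acts faithfully on the Frattini quotient of $O_3(F/R)$, so it embeds in $GL_2(3)$. It has no element of order $8$, hence has order at most $8$. Thus $|F|\le27\cdot2^{10}<2^{15}$.

\smallskip
\emph{Type $E_8$, with $5$ dividing $|F|$.} Again $|P|\le2^{11}$ and $|Q|\le3^5$. Summing $\chi+2$ shows that the Sylow $5$-subgroups have order at most $125$. The centralizer in $F$ of an element of order $5$ is a $5$-group. If $O_5(F)\ne1$, then $P$ and $Q$ act freely on a set of size $4$, $24$ or $124$. So $|P|\le8$, $|Q|\le3$ and $|F|\le3000$, and $|F|\le375$ if $|F|$ is odd.

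Assume that $O_5(F)=1$. Let $R$ be the largest normal subgroup of order prime to $5$, and let $\bar F=F/R$. If $R\ne1$, a Sylow $5$-subgroup acts freely on $R\setminus\{1\}$, so it has order $5$, and $R$ is nilpotent by Thompson's theorem. The Sylow subgroups of $R$ have orders which are powers of $16$ and of $81$. By Lemma \ref{mixed}, one of them is trivial. So $|R|\in\{1,16,81,256\}$.

The elements of $\bar F$ have order at most $6$. A minimal normal subgroup of $\bar F$ is thus either of order $5$ and self-centralizing, or non-abelian simple with trivial centralizer. The non-abelian simple groups of order $2^a3^b5^c$ are $\mathfrak A_5$, $\mathfrak A_6$ and $PSp_4(3)$, by \cite{He} and the classification of finite simple groups. The last one has elements of order $9$. So either $|\bar F|\le120$, in which case $|F|\le256\cdot120<2^{15}$, or $\mathfrak A_6\subset\bar F\subset\operatorname{Aut}\mathfrak A_6$. If $|F|$ is odd, then $|\bar F|=5$ and $|F|\le405$.

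In the case of $\mathfrak A_6$, we show that $R=1$, so that $|F|\le1440$. Otherwise $R$ is a $2$-group, since $|Q|\le3^5$, and $\mathfrak A_6$ acts faithfully on its Frattini quotient $W$. Now $\mathfrak A_6$ contains a Frobenius group of order $36$, with complement generated by an element $g$ of order $4$. So $W$ has a non-zero free $\langle g\rangle$-summand, and $\nu=1+g+g^2+g^3$ is non-zero on $W$. If $\dot g$ lifts $g$ modulo the Frattini subgroup of $R$, then $(v\dot g)^4=\nu(v)\dot g^4$ for $v\in W$. One of these elements has order $8$, a contradiction.
\end{proof}

\subsection{Subgroups attaining the bounds}
We use the following known elementary abelian subgroups; see \cite{CLSS} and \cite{Gr}, and \cite{Al} for the Jordan subgroups in characteristic $0$.
\begin{itemize}
\item If $p\ne2$, then $G_2$ and $F_4$ have self-centralizing ones of orders $2^3$ and $2^5$. The adjoint group $E_7$ has one, $A$, of order $4$ with centralizer $A\times PSO_8$. The group $E_8$ has one of order $2^5$ whose centralizer has order $2^{15}$.
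\item If $p\ne3$, then $F_4$ has a self-centralizing one of order $3^3$. The adjoint group $E_6$ has one of order $3^3$ whose centralizer has order $3^6$.
\end{itemize}

\begin{prop}\label{lower}
Each exceptional entry of Table I is the order of a quasi-isolated subgroup.
\end{prop}

\begin{proof}
We apply Proposition \ref{basic}(c) throughout. The list above settles $G_2$ and $E_8$ for $p\ne2$, $F_4$ for $p\in\{2,3\}$, and $E_6$ for $p\ne3$. For $G_2$ and $p=2$, take an element of class $3$.

For $E_7$ and $p\ne2$, let $F'$ be quasi-isolated of order $2^9$ in $PSO_8$. The double centralizer of $A\times F'$ is the product of $A$ and the double centralizer of $F'$ in $PSO_8$, so it is finite.

For $F_4$ and $p\ne2,3$, let $T$ be a maximal torus. Let $w$ be an element of the Weyl group with $w^2+w+1=0$, and let $\dot w$ be a representative. As $1-w$ is surjective on $T$, the element $-1$ of the Weyl group has a representative $n$ commuting with $\dot w$. Then $H=\langle T^w,n\rangle$ has order $18$. The map $1-w$ multiplies squared lengths by $3$, so no root lies in $(1-w)X(T)$, and $C_G^\circ(T^w)=T$. Hence $C_G(H)$ is finite. It contains $\dot w$ and the $2$-torsion of $T$, so its order is at least $48$.

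For $E_6$ and $p=3$, take the subgroup of order $2^3$ of $G_2$, inside $G_2A_2\subset E_6$. For $E_7$ and $p=2$, take the subgroup of order $3^3$ of $F_4$, inside $F_4A_1\subset E_7$. The adjoint characters restrict as $78=14+8+7\otimes8$ and $133=52+3+26\otimes3$. So $\chi=-2$ on the non-trivial elements in both cases, and the centralizers have dimensions $8$ and $3$. Their neutral components are therefore the semisimple groups $A_2$ and $A_1$.

For $E_8$ and $p=2$, take $x$ in class $3B$. Let $A_1\subset E_6$ be the above subgroup of order $3^3$, and let $A_2\subset PGL_3$ be irreducible and elementary abelian of order $9$. Let $H\subset C_G(x)$ be the inverse image of the graph of a surjection $A_1\to A_2$. Then $C_G(H)/\langle x\rangle$ is the kernel of the commutator morphism
\[C_{E_6}(A_1)\times C_{PGL_3}(A_2)\longrightarrow\Hom(A_1,\langle x\rangle).\]
So $C_G(H)$ is finite, of order at least $3\cdot3^8/3^3=3^6$.
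\end{proof}

\section{The optimal bound}

Propositions \ref{classical}, \ref{upper} and \ref{lower} together give the following.

\begin{theo}\label{main}
Let $G$ be an adjoint simple group, in any characteristic. The largest order of a quasi-isolated subgroup of $G$, that is, of the centralizer of an irreducible subgroup, is the number $M(G)$ given in Table I.
\end{theo}

\begin{coro}\label{constant}
Let $G$ be a connected reductive group of semisimple rank $r$, and let $G_1,\dots,G_m$ be the simple factors of its adjoint group. If $H$ is irreducible in $G$, then
\[|C_G(H)/Z(G)|\le M(G_1)\cdots M(G_m)\le2^{9r/4}.\]
If $G$ is adjoint, the first bound is attained. If moreover $p\ne2$ and all factors have type $D_4$ or $D_8$, then $2^{9r/4}$ is attained. If no factor has type $D_n$ with $4\mid n$, then $2^{9r/4}$ may be replaced by $4^r$.
\end{coro}

\begin{proof}
The projections $H_i$ of $H$ are irreducible, and $C_G(H)/Z(G)$ embeds in $\prod_iC_{G_i}(H_i)$. For adjoint $G$, a product of irreducible subgroups of the factors is irreducible, so the first bound is attained. By Table I, a simple group of rank $n$ has $M(G)\le4^n$, except in type $D_n$ with $4\mid n$ and $p\ne2$. In that case $M(G)=2^{2n-1}n_2$, and $n_2\le2^{1+n/4}$, with equality exactly for $n=4$ and $n=8$.
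\end{proof}

\begin{rema}
Two questions remain in exceptional types. We have not classified the quasi-isolated subgroups there, and we do not know whether Corollary \ref{abelian} extends to them. Proposition \ref{spin} suggests that an answer to the first question would be a parametrization by codes and similar data, rather than a short list.
\end{rema}

\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|}
\hline
\text{Type of }G&p\ne2,3&p=3&p=2\\ \hline
A_{n-1}&(n_{p'})^2&(n_{p'})^2&(n_{p'})^2\\
B_n,\ n\ge2&4^n&4^n&1\\
C_n,\ n\ge2&2^{n+1}n_2&2^{n+1}n_2&1\\
D_n,\ n\ge3\text{ odd}&4^{n-1}&4^{n-1}&1\\
D_n,\ n\ge4\text{ even}&2^{2n-1}n_2&2^{2n-1}n_2&1\\ \hline
G_2&8&8&3\\
F_4&48&32&27\\
E_6&3^6&8&3^6\\
E_7&2^{11}&2^{11}&27\\
E_8&2^{15}&2^{15}&3^6\\ \hline
\end{array}
\]
\begin{center}\textsc{Table I. The largest order $M(G)$ of a quasi-isolated subgroup}\end{center}

\[
\renewcommand{\arraystretch}{1.15}
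\begin{array}{|c|c|l|l|r|r|}
\hline
G&\text{class}&C_G^\circ(s)&\text{powers}&\chi&\phi\\ \hline
G_2&2&A_1^2&&-2&-1\\
&3&A_2&&5&-2\\ \hline
F_4&2A&C_3A_1&&-4&2\\
&2B&B_4&&20&-6\\
&3&A_2^2&&-2&-1\\
&4&A_3A_1&s^2\in2B&0&-2\\ \hline
E_6&2&A_5A_1&&-2&3\\
&3A&A_2^3&&-3&0\\
&3B&D_4T_2&&6&0\\
&6&A_1^4T_2&s^2\in3B&-2&0\\ \hline
E_7&2A&D_6A_1&&5&\pm8\\
&2B&A_7&&-7&0\\
&2C&E_6T_1&&25&0\\
&3&A_5A_2&&-2&\pm2\\
&4A&A_3^2A_1&s^2\in2A&-3&0\\
&4B&D_4A_1^2T_1&s^2\in2A&1&0\\
&6&A_2^3T_1&s^3\in2C&-2&0\\ \hline
E_8&2A&E_7A_1&&24&\\
&2B&D_8&&-8&\\
&3A&A_8&&-4&\\
&3B&E_6A_2&&5&\\
&4A&A_7A_1&s^2\in2A&-4&\\
&4B&D_5A_3&s^2\in2B&0&\\
&5&A_4^2&&-2&\\
&6&A_5A_2A_1&s^2\in3B,\ s^3\in2A&-3&\\ \hline
\end{array}
\]
\begin{center}\textsc{Table II. Non-trivial quasi-isolated elements in adjoint exceptional groups}\end{center}

\noindent The number in the name of a class is the order of its elements, and the class occurs only if this order is prime to $p$. The symbol $T_i$ denotes a torus of dimension $i$. For an involution of $E_6$, $\phi$ is evaluated on the lift of order $2$.

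\begin{thebibliography}{CLSS}

\bibitem[Al]{Al} A. V. Alekseevskii, \emph{Finite commutative Jordan subgroups of complex simple Lie groups}, Funct. Anal. Appl. 8 (1974), 277--279.

\bibitem[BMR]{BMR} M. Bate, B. Martin and G. R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. 161 (2005), 177--218.

\bibitem[Bl]{Bl} H. F. Blichfeldt, \emph{On the order of linear homogeneous groups (second paper)}, Trans. Amer. Math. Soc. 5 (1904), 310--325.

\bibitem[Bo]{Bo} C. Bonnaf\'e, \emph{Quasi-isolated elements in reductive groups}, Comm. Algebra 33 (2005), 2315--2337; arXiv:math/0402276.

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

\bibitem[CLSS]{CLSS} A. M. Cohen, M. W. Liebeck, J. Saxl and G. M. Seitz, \emph{The local maximal subgroups of exceptional groups of Lie type, finite and algebraic}, Proc. London Math. Soc. 64 (1992), 21--48.

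\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Quasi-semisimple elements}, Proc. London Math. Soc. 116 (2018), 1301--1328.

\bibitem[Ga]{Ga} M. Gaetz, \emph{Dual pairs in complex classical groups and Lie algebras}, arXiv:1910.07592.

\bibitem[Go]{Go} D. Gorenstein, \emph{Finite groups}, second edition, Chelsea, 1980.

\bibitem[Gr]{Gr} R. L. Griess, \emph{Elementary abelian $p$-subgroups of algebraic groups}, Geom. Dedicata 39 (1991), 253--305.

\bibitem[Gu]{Gu} C. Gu\'erin, \emph{Centralizers of irreducible subgroups in the projective special linear group}, arXiv:1609.06893.

\bibitem[He]{He} M. Herzog, \emph{On finite simple groups of order divisible by three primes only}, J. Algebra 10 (1968), 383--388.

\bibitem[Li]{Li} M. W. Liebeck, \emph{A bound for the orders of centralizers of irreducible subgroups of algebraic groups}, J. Group Theory 26 (2023), 795--801.

\bibitem[LT]{LT} M. W. Liebeck and A. R. Thomas, \emph{Finite subgroups of simple algebraic groups with irreducible centralizers}, J. Group Theory 20 (2017), 841--870.

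\end{thebibliography}

\end{document}
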